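\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}

\title{Avoiding Large Shuffle Squares in Infinite Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two letters suffice to avoid large squares. We ask how many are needed to avoid
large shuffle squares. First, we show that three letters suffice, and that
exponentially many ternary words have this property; the best previous result
used six letters. Second, we show that in a uniformly recurrent binary word with
uniform letter frequencies, subject to a gcd condition, almost every long factor
with an even number of each letter is a shuffle square. This applies, for
example, to the Thue--Morse word and to all Sturmian words. Finally, we deduce
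that three letters are optimal among words with uniform letter frequencies, and
that no binary automatic sequence avoids large shuffle squares.
\end{abstract}

\section{Introduction}

A {\it shuffle square} is a word that can be partitioned into two identical
subsequences. For example, $00100111$ can be partitioned into two copies of
$0011$. A {\it factor} is a block of consecutive letters, and an infinite word
{\it avoids large shuffle squares} if only finitely many of its factors are
shuffle squares.

For ordinary squares, Entringer, Jackson, and Schatz \cite{EJS} showed that two
letters are enough to avoid all large ones. Rampersad, Shallit, and Wang
\cite{RSW} gave constructions of such words using uniform morphisms, and studied
their behaviour under the perfect shuffle.

Shuffle squares were introduced by Henshall, Rampersad, and Shallit \cite{HRS},
and are much harder to avoid. Gu\'egan and Ochem \cite{GO} avoided them
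completely with seven letters, and Bulteau, Jug\'e, and Vialette \cite{BJV} with
six; see \cite{GPR} for the history. Dudek, Grytczuk, and Ruci\'nski \cite{DGR}
asked how long a shuffle square must occur in every long word over $k$ letters,
for $2\le k\le5$. We show that the answer is bounded by a constant for $k=3$, and
hence also for $k=4,5$. We do not try to optimize the constant.

The binary case is different. A word is {\it even} if every letter occurs in it
an even number of times; clearly every shuffle square is even. He and Post
\cite{HP}, proving a conjecture of He, Huang, Nam, and Thaper \cite{HHNT}, showed
that almost all even binary words are shuffle squares. This says nothing about
the factors of a given infinite word, which may all be exceptional. Kilpatrick
\cite{Ki} and Zwierzy\'nski \cite{Zw} recently showed that all long even factors
of the Kolakoski word are shuffle squares, using the special structure of that
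word.

An infinite word is {\it uniformly recurrent} if each of its factors occurs with
bounded gaps. It has {\it uniform frequencies} if the proportion of each letter
in a factor $v$ tends to a limit as $|v|\to\infty$, uniformly in $v$. We prove
an analogue of the He--Post theorem inside every binary word with these two
properties, under a gcd condition that cannot be omitted.

It follows that three is the least number of letters over which a word with
uniform frequencies can avoid large shuffle squares. It also follows that no
construction by uniform morphisms, such as those of \cite{RSW}, can succeed over
two letters. We have not been able to rule out all binary words without uniform
frequencies, and that case remains open.

\section{A ternary word without arbitrarily long shuffle squares}

In this section we use long runs of $0$, $1$, $2$ in cyclic order, with odd
lengths chosen at random. We record a shuffle square by a graph on its runs, as
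do Grytczuk, Pawlik, and Ruci\'nski \cite{GPR}.

\begin{theorem}\label{ternary}
There is a constant $L_0$ and an infinite ternary word with uniform frequencies
that contains no shuffle square of length $\ge L_0$. Furthermore, the number of
ternary words of length $n$ containing no such shuffle square is at least
$\gamma^n$, for some $\gamma>1$.
\end{theorem}

\begin{proof}
We will choose a small $\eta>0$ and then a large multiple $M$ of $4$. Put
$T=\lceil 4/\eta\rceil$ and $\Omega=\{1,3,\ldots,2M-1\}$. Consider words
$$0^{n_1}1^{n_2}2^{n_3}0^{n_4}1^{n_5}2^{n_6}\cdots,$$
and divide the runs into groups of $3T$. The last three runs of a group are
{\it spare} and the others are {\it free}. Free runs have lengths in $\Omega$.
Spare runs get the positive lengths for which each group contains every letter
exactly $2MT$ times. Every such word has uniform frequencies.

Let $I$ be a set of $N$ consecutive runs. A choice of lengths for its free runs
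is {\it bad} if, for some choice of positive lengths for its spare runs, the
resulting word has a factor that is a shuffle square and meets all $N$ runs.

\begin{lemma}\label{bad}
For suitable $\eta$ and $M$ there is $\theta<1$ such that, for all large $N$, a
uniformly random choice is bad with probability at most $\theta^N$.
\end{lemma}

\begin{proof}
Number the runs of $I$ from $1$ to $N$. At most $\eta N/4+3$ of them are spare.
Given the two copies forming a shuffle square, list the pairs $(i,j)$ such that,
for some $k$, the $k$th letters of the two copies lie in runs $i$ and $j$
respectively. The number of such $k$ is the {\it weight} of the pair. The list,
without its weights, is the {\it diagram}. We also view it as a multigraph on
$\{1,\ldots,N\}$. For $1<i<N$, the length $n_i$ is the total weight of the edges
at $i$, with loops counted twice.

Successive pairs differ by a vector $(u,v)\ne(0,0)$ with $u,v\ge0$ and
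$u\equiv v\pmod 3$. Call this difference a {\it jump} unless it is $(1,1)$. Every
jump has $u+v\ge3$. So if there are $E$ pairs and $J$ jumps, then
$2(E-1)+J\le 2(N-1)$; that is, $E\le N-J/2$.

\medskip
Case 1: $J\ge\eta N$. A diagram is a subset of a monotone lattice path, so there
are at most $16^N$ diagrams. For a fixed diagram, the lengths of the free runs
other than $1$ and $N$ form a vector in a linear space of dimension at most $E$.
This space has at most $M^E$ points with all coordinates in $\Omega$, and there
are at least $N-\eta N/4-5$ coordinates. So this case has probability at most
$16^NM^{5-\eta N/4}$.

\medskip
Case 2: $J<\eta N$. A diagram is determined by the first and last pairs of its
$J+1$ stretches without jumps. Hence, for large $N$, the number of diagrams is at
most
$$\sum_{J<\eta N}\binom{N+2J+1}{2J+2}^2\le e^{\varphi(\eta)N},
\qquad\text{where $\varphi(\eta)\to0$ as $\eta\to0$.}$$
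Fix a diagram. Each repetition of a first or second coordinate requires its own
jump, so $\sum_i\max(\deg i-2,0)\le J$. Thus at most $J$ vertices have degree
greater than $2$, and their total degree is at most $3J$. Consequently at least
$(1-5\eta)N-11$ vertices $i\ne1,N$ have the property that $i$ and all its
neighbours are free and have degree at most $2$. We can select a fifth of these
so that their closed neighbourhoods are disjoint.

A selected vertex $i$ has no loop, since $n_i$ is odd. So $n_i$ is at most twice
the greatest length of a neighbour. This condition fails if $n_i>M$ and each
neighbour has length less than $M/2$, which has probability at least $1/32$.
These events are independent. So this case has probability at most
$$e^{\varphi(\eta)N}(31/32)^{((1-5\eta)N-11)/5}.$$

Now choose $\eta$ so that the bound in Case 2 decays exponentially, and then $M$
so that $M^{\eta/4}>16$.
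\end{proof}

We finish with a standard counting argument; compare \cite{GO}. Let $A_k$ count
the choices of lengths for the first $k$ free runs that are not bad on any $I$
containing at least $N_0$ of these free runs and no others. At most $16$ sets $I$
have the same free runs, so for large $N_0$ we have
$$A_{k+1}\ge MA_k-16\sum_{N_0\le f\le k+1}(\theta M)^fA_{k+1-f}.$$
Put $\xi=M(1+\theta)/2>1$, and take $N_0$ so large that
$M-16\xi\sum_{f\ge N_0}(\theta M/\xi)^f\ge\xi$. By induction,
$A_{k+1}\ge\xi A_k$ for all $k$.

K\"onig's lemma gives an infinite word in which every shuffle square meets fewer
than $N_0$ free runs, and so has bounded length. We also obtain $\xi^k$ distinct
finite words of length $O(k)$ with this property. The number of words of length
$n$ with no shuffle square of length $\ge L_0$ is submultiplicative, so the last
assertion follows from Fekete's lemma.
\end{proof}

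\section{Shuffle squares in binary words}

In this section we prove the following theorem, apart from one lemma that we
postpone to Section~\ref{join}.

\begin{theorem}\label{binary}
Let $\bf x$ be a uniformly recurrent binary word with uniform frequencies.
Suppose the integers $r\ge1$ such that $01^r0$ is a factor of $\bf x$ have
greatest common divisor $1$. Let $\nu$ be a shift-invariant probability measure
on the two-sided infinite words all of whose factors occur in $\bf x$. Then
$$\lim_{n\to\infty}\nu\{{\bf w}: w_1\cdots w_n\text{ is even but is not a shuffle
square}\}=0.$$
\end{theorem}

Before the proof, we note that the gcd condition cannot be omitted: the word
$(1001)^n$ is not a shuffle square for any odd $n$ \cite{GPR}.

We build the two copies by letting them take turns, one collecting the $0$'s
while the other collects the $1$'s. This idea appears in Axenovich, Person, and
Puzynina \cite{APP} and in the greedy algorithm of \cite{HHNT}. Like He and Post
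\cite{HP}, we work from both ends. They use randomness to keep the lead of one
copy over the other small. We instead let both leads grow, and then join the two
constructions where the leads are nearly equal.

\begin{proof}
All constants and estimates below depend only on $\bf x$, and are uniform in
$\bf w$. Let $R$ bound the lengths of the runs, and write
$${\bf w}=\cdots 0^{z_{j-1}}1\,0^{z_j}1\,0^{z_{j+1}}1\cdots,\qquad 0\le z_j\le R.$$
We call $0^{z_j}$ {\it gap} $j$. For $0\le q\le z_j$, the {\it cut} $[j,q]$ is the
point after the first $q$ zeros of gap $j$. Each point between two letters of
$\bf w$ is exactly one cut.

Define $S$ by $S(0)=0$ and $S(j+1)=S(j)+z_j$, and extend it to the reals by linear
interpolation. It is nondecreasing and $R$-Lipschitz. Put
$$\Delta(t,t')=S(t)-2S\Bigl(\frac{t+t'}2\Bigr)+S(t').$$
Since the frequencies are uniform, there is $\mu>0$ such that
\begin{equation}\label{unif}
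S(t')-S(t)=(\mu+o(1))(t'-t),\qquad \Delta(t,t')=o(t'-t),
\end{equation}
uniformly as $t'-t\to\infty$. For $d\ge1$, let $\kappa(j,d)$ count the $i$ with
$0<i<d$ such that gaps $j+i$ and $j+d+i$ are both nonempty.

A {\it state} is a pair of integers $(j,a)$, with {\it position} $j$ and
{\it height} $a\ge0$. Let $d\ge1$, $m=j+d$, $j'=j+2d$, $0\le p\le z_m$, and
$0\le q\le z_{j'}$. There is a {\it move}
\begin{equation}\label{move}
(j,a)\to\bigl(j',\ a+\Delta(j,j')-2p+2q\bigr)
\end{equation}
provided that
\begin{equation}\label{legal}
0\le c\le\kappa(j,d),\qquad\text{where } c=S(m)-S(j)+p-a.
\end{equation}
We write $\Rightarrow$ for a sequence of moves. The {\it initial state} of the cut
$[j,q]$ is $(j,2z_j-q)$, and its {\it final state} is $(j,q)$.

\begin{lemma}\label{sound}
If a sequence of moves leads from the initial state of one cut to the final state
of a later cut, then the factor between the cuts is a shuffle square.
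\end{lemma}

\begin{proof}
We show that each state $(j,a)$ in the sequence has the following property: for
some $r$ with $0\le r\le\min(a,z_j)$, the factor from the first cut to $[j,r]$
can be partitioned into a first copy $v0^{a-r}$ and a second copy $v$. For the
initial state, take $r=z_j$ and $v$ empty.

Consider a move \eqref{move}. Let $U$ be the factor from $[j,r]$ to $[m,p]$, and
$V$ the factor from $[m,p]$ to $[j',q]$. Each has $d$ ones, and $U$ has $a-r+c$
zeros. By \eqref{legal}, they have a common subsequence $y$ with $d$ ones and $c$
zeros. In $U$, give $y$ to the first copy and the other $a-r$ zeros to the
second. In $V$, give $y$ to the second copy and the other zeros to the first.
The first copy now leads by $S(j')-S(m)-p+q-c$ zeros, which is the new height
minus $q$. So the property is preserved.

At the final state $(j,q)$, give the next $q-r$ zeros to the second copy.
\end{proof}

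Moves preserve $j$ and $a+S(j)$ modulo $2$; we call this pair the {\it parity} of
the state. A factor is even exactly when the initial state at its left end and
the final state at its right end have the same parity.

Next we define two maps, each corresponding to a move with $c=0$.

{\it The forward map.} Given $(j,a)$ with $a\ge z_j$, put $X=S(j)+a$. Choose $m$
with $S(m)\le X<S(m+1)$, so that $m>j$. Take $j'=2m-j$, $p=X-S(m)$, and
$q=z_{j'}$. The new height is $S(j')-X+2z_{j'}>2z_{j'}$, so the new state is not
initial. The new state determines $X$, then $m$, and then $j$, so the map is
injective.

{\it The backward map.} Given $(j',a')$, put $X=S(j')-a'$. Choose $m$ with
$S(m)<X\le S(m+1)$, so that $m<j'$. Put $j=2m-j'$ and $a=X-S(j)$. Then
$(j,a)\to(j',a')$, with $p=X-S(m)$ and $q=0$. This map is also injective, and
$(j,a)$ is not final, because $a>z_j$.

The {\it forward orbit} of a cut is obtained by iterating the first map on its
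initial state. Its {\it backward orbit} is obtained by iterating the second map
on its final state. By the remarks above, distinct cuts have disjoint forward
orbits, and also disjoint backward orbits.

\begin{lemma}\label{escape}
For $\nu$-almost every $\bf w$, the height tends to infinity along every forward
orbit and every backward orbit.
\end{lemma}

\begin{proof}
Number the cuts by their places in $\bf w$, and fix $H$. Let $N(k,l)$ count the
states of height at most $H$ in the forward orbit of cut $k$ whose gap begins at
cut $l$. Disjointness gives $\sum_kN(k,l)\le H+1$. By shift invariance,
$$\int\sum_lN(0,l)\,d\nu=\int\sum_lN(-l,0)\,d\nu\le H+1.$$
So almost surely the orbit has only finitely many such states. The same argument
applies to backward orbits.
\end{proof}

Given a forward orbit $P$, let $\alpha(t)$ be the height of its rightmost state
with position $\le t$. Given a backward orbit $Q$, let $\beta(t)$ be the height
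of its leftmost state with position $\ge t$.

\begin{lemma}\label{cross}
There is a constant $H$ with the following property. Suppose $P$ and $Q$ have the
same parity, that $\alpha,\beta\ge H$ on an interval $[t_0,t_1]$, and that
$$\beta(t_0)\ge2\alpha(t_0),\qquad \alpha(t_1)\ge2\beta(t_1).$$
Then a sequence of moves leads from the initial state of $P$ to the final state
of $Q$.
\end{lemma}

Assuming Lemma~\ref{cross}, we complete the proof. Let $P$ be the forward orbit
of the left end of $w_1\cdots w_n$, and $Q$ the backward orbit of its right end.
Say these ends lie in gaps $0$ and $e$. Then $e\to\infty$ uniformly as
$n\to\infty$. The definitions give $\alpha(t),\beta(e-t)\le R(t+2)$ for $t\ge0$,
and the distribution of the function $t\mapsto\beta(e-t)$ does not depend on $n$.

Let $\delta>0$. By Lemma~\ref{escape}, there are $T<T'$, independent of $n$, such
that with probability at least $1-\delta$ both $\alpha(t)$ and $\beta(e-t)$ are at
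least $H$ for all $t\ge T$, and at least $2R(T+2)$ for all $t\ge T'$. Suppose this
holds, the factor is even, and $e\ge T+T'$. Then Lemma~\ref{cross} applies with
$t_0=T$ and $t_1=e-T$, and the factor is a shuffle square by Lemma~\ref{sound}.
\end{proof}

\section{Joining two orbits}\label{join}

In this section we prove Lemma~\ref{cross}. We first show that at large heights
there are many moves with $c>0$. Let $\mathcal R$ consist of $0$ and the integers
$\pm r$ such that $01^r0$ is a factor of $\bf x$.

\begin{lemma}\label{offset}
There are constants $G$ and $\lambda>0$ such that, for every $j$ and all large
$d_0$, some $d$ with $d_0\le d<d_0+G$ satisfies
$$\kappa(j',d+r)\ge\lambda d_0\qquad
\text{whenever $r\in\mathcal R$ and $|j'-j|\le d_0/4$.}$$
\end{lemma}

\begin{proof}
Choose a factor $u$ of $\bf x$ that begins with $0$ and contains every factor of
the form $01^r0$. Mark $i$ if an occurrence of $u$ begins in gap $i$. By uniform
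recurrence, for some $G$ there is a marked integer among any $G$ consecutive ones.

At least $d_0/(4G)$ integers $i\in[j+d_0/3,j+2d_0/3]$ are marked. For each of
them, $i+d$ is marked for some $d\in[d_0,d_0+G)$. So a single $d$ works for at
least $d_0/(4G^2)$ of them. For each $r\in\mathcal R$ there is an offset $o$,
depending only on $u$ and $r$, such that gaps $i+o$ and $i+o+r$ are nonempty for
every marked $i$. The pairs of gaps $i+o$ and $i+d+o+r$ give the result, with
$\lambda=1/(4G^2)$.
\end{proof}

Fix $\eps=\min(1/100,\lambda/(20\mu))$. Given a height $a$, put $\ell=2a/\mu$. By
\eqref{unif}, this is approximately the distance covered by a move with $c=0$.
A {\it route at height $a$} is a sequence of reals $\tau_0<\cdots<\tau_k$ whose
{\it steps} $\tau_i-\tau_{i-1}$ all lie in $[(1+\eps)\ell,(1+9\eps)\ell]$. Its
{\it value} is $\sum_i\Delta(\tau_{i-1},\tau_i)$. It is {\it central} if its
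average step lies in $[(1+4\eps)\ell,(1+6\eps)\ell]$.

The next lemma turns routes into moves.

\begin{lemma}\label{realize}
There is a constant $K$ such that the following holds for each fixed $k\ge K$ and
all large $a$. Suppose a route at height $a$ has $k$ steps and value $V$, and its
endpoints $j<j'$ are integers congruent modulo $2$. Then there is an integer
$V'=V+O_k(1)$ such that
$$(j,b)\Rightarrow(j',b+V'+2q)$$
for all integers $b,q$ with $|b-a|\le\eps a/2$ and $0\le q\le z_{j'}$.
\end{lemma}

\begin{proof}
By the gcd condition, we can choose $K$ so that each of $0,1,\ldots,G$ is a sum of
$K$ elements of $\mathcal R$. Put $j_0=j$. Given $j_{i-1}$, obtain $d_i$ from
Lemma~\ref{offset}, applied at $j_{i-1}$ with
$d_0=\lceil(\tau_i-j_{i-1})/2\rceil$, and put $j_i=j_{i-1}+2d_i$. Then
$0\le j_i-\tau_i\le2G$. Now change $d_1,\ldots,d_K$ by elements of $\mathcal R$ so
that $j_k=j'$. Each $j_i$ remains within $O(1)$ of $\tau_i$.

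Use these positions for the moves. Take $p=0$ throughout, and $q=0$ except in the
last move. This gives $V'=\sum_i\Delta(j_{i-1},j_i)=V+O_k(1)$. By \eqref{unif},
all the heights are $b+o(a)$, so each move has
$$(\eps/2-o(1))a\le c\le(19\eps/2+o(1))a.$$
Lemma~\ref{offset} gives $\kappa\ge\lambda a/\mu\ge20\eps a$ for each move, so
\eqref{legal} holds.
\end{proof}

We also need to compare routes having different numbers of steps.

\begin{lemma}\label{interval}
There is a constant $L$ such that, if $t'-t\ge L\ell$, then the values of the
central routes from $t$ to $t'$ form an interval.
\end{lemma}

\begin{proof}
The routes from $t$ to $t'$ with $k$ steps form a convex set, so their values form
an interval $I_k$. It suffices to show that $I_k$ meets $I_{k+1}$ whenever routes
with $k$ and with $k+1$ steps are both central.

Put $N=\lceil1/\eps\rceil$ and $u=(1+5\eps)\ell/(2N)$. Steps of length $2du$ are
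allowed for $d\in\{N-1,N,N+1\}$. Define a linear map on Laurent polynomials by
$\Lambda_\tau(y^i)=S(\tau+iu)$. The route that starts at $\tau$ and has steps
$2d_1u,\ldots,2d_su$ has value $\Lambda_\tau(p_{d_1,\ldots,d_s})$, where
$$p_{d_1,\ldots,d_s}(y)=\sum_{i=1}^s y^{2(d_1+\cdots+d_{i-1})}(1-y^{d_i})^2.$$
Let
$$f_\pm=p_{N\pm1,N\mp1}-p_{N,N},\qquad g=p_{N,\ldots,N}-p_{N+1,\ldots,N+1},$$
where the two routes in $g$ have $N+1$ and $N$ steps respectively. Each of these
differences compares routes with the same endpoints. Expanding, we get
$$f_\pm=2(y^{N\pm1}-y^N)e_\pm,\qquad e_\pm=y^{N\pm1}+y^N-1-y^{2N}.$$
Now $e_+-e_-=y^{N-1}(y^2-1)$ and $e_+(-1)=-2$. So in the principal ideal domain
$\mathbb Q[y,y^{-1}]$, the gcd of $f_+$ and $f_-$ divides $(y-1)^2$, which in turn
divides $g$. Thus $g$ lies in the ideal generated by $f_+$ and $f_-$. Hence there
are positive integers $C,W$, depending only on $N$, such that for all $\tau$
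\begin{equation}\label{control}
|\Lambda_\tau(g)|\le C\omega(\tau),\qquad\text{where }
\omega(\tau)=\max_{|i|\le W,\ \pm}|\Lambda_{\tau+iu}(f_\pm)|.
\end{equation}

Take $C+1$ points dividing $[t,t']$ into equal parts, and let $\tau^*$ be one at
which $\omega$ is least. Reserve an interval of length $2N(N+1)u$ starting at
$\tau^*$. For each of the other $C$ points $\tau$, reserve an interval of length
$4Nu$ starting at a point $\tau+iu$ where $\omega(\tau)$ is attained. If $L$ is
large, the reserved intervals are disjoint. Distribute $k-N-2C$ steps as evenly as
possible among the remaining $C+2$ intervals, using equal steps within each.
These steps have length $(1+O(1/L))(t'-t)/k$, so they are allowed if $L$ is large.

Fill the interval at $\tau^*$ with $N$ equal steps. Each other reserved interval
can be filled with two steps in two ways whose values differ by
$\omega(\tau)\ge\omega(\tau^*)$. So $I_k$ contains an interval $[V_0,V_1]$ of
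length at least $C\omega(\tau^*)$. Using $N+1$ equal steps at $\tau^*$ instead, we
see that $I_{k+1}$ contains $[V_0,V_1]+\Lambda_{\tau^*}(g)$. These two intervals
meet, by \eqref{control}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cross}]
Here $o(1)$ refers to $H\to\infty$; the constant $H$ is chosen last. We may assume
that the positions on $P$ and $Q$ are even.

By \eqref{unif}, a state of large height $a$ on either orbit has neighbours at
distance $(2/\mu+o(1))a$, with heights $(1+o(1))a$. So for $t\in[t_0,t_1]$, the
function $\alpha$ changes by a factor $1+o(1)$ over any distance $O(\alpha(t))$
from $t$, and similarly for $\beta$. In particular, there is a subinterval
$[t_2,t_3]$ on which $|\beta/\alpha-1|\le\eps/4$, such that
\begin{equation}\label{ends}
\beta(t_2)\ge(1+\eps/5)\alpha(t_2),\qquad \beta(t_3)\le(1-\eps/5)\alpha(t_3).
\end{equation}

Some element of $\mathcal R$ is odd, so the nonempty gaps of even index are a
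bounded distance apart. Choose such gaps $s_0<s_1<\cdots$, with $s_0=t_2+O(1)$ and
$$s_{n+1}-s_n=K(1+5\eps)\ell_n+O(1),\qquad
\text{where } a_n=\alpha(s_n),\quad \ell_n=2a_n/\mu.$$
We continue the sequence for a bounded number of terms beyond $t_3$. Apply
Lemma~\ref{realize} to the route with $K$ equal steps from $s_n$ to $s_{n+1}$. We
obtain an integer $h_n=o(a_n)$ such that, whenever $|b-a_n|\le\eps a_n/2$,
\begin{equation}\label{leg}
(s_n,b)\Rightarrow(s_{n+1},b+h_n)\quad\text{and}\quad
(s_n,b)\Rightarrow(s_{n+1},b+h_n+2).
\end{equation}

Let $F_n$ be the set of $b$ such that $(s_n,b)$ can be reached from the initial
state of $P$. Let $B_n$ be the set of $b$ such that the final state of $Q$ can be
reached from $(s_n,b)$. We will connect some $F_n$ to a later $B_{n'}$ by
\eqref{leg}.

Put $L'=\max(L,2K,10/\eps)$. Any interval of length at least $L'\ell$ has a
central route with equal steps, each within $\eps\ell/4$ of $(1+5\eps)\ell$. Call
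such a route {\it straight}. Let $x_n$ be the rightmost state of $P$ with position
at most $s_n-2L'\ell_n$. A straight route at height $a_n$ from there to $s_n$
gives, by Lemma~\ref{realize}, an element $f_n\in F_n$. Likewise, a straight route
at height $a_n$ from $s_n$ to the leftmost state of $Q$ with position at least
$s_n+2L'\ell_n$ gives an element $b_n\in B_n$. By \eqref{unif},
\begin{equation}\label{approx}
f_n=(1+o(1))\alpha(s_n),\qquad b_n=(1+o(1))\beta(s_n).
\end{equation}

\medskip
{\it Claim.} There is a constant positive integer $\Gamma$ such that every real
number between $f_n+h_n$ and $f_{n+1}$ is within $\Gamma$ of $F_{n+1}$, and every
real number between $b_n$ and $b_{n+1}-h_n$ is within $\Gamma$ of $B_n$.

\medskip
To prove the claim, we use routes at height $a_n$. Consider a state $x=(j,b)$
reachable from the initial state of $P$, with $b=(1+o(1))a_n$ and
$L'\ell_n\le s_{n+1}-j=O(\ell_n)$. Let $I(x)$ be the set of numbers $b+V$, where
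$V$ is the value of a central route from $j$ to $s_{n+1}$. By
Lemma~\ref{interval} this is an interval. By Lemma~\ref{realize}, each of its
points is within $O(1)$ of $F_{n+1}$.

The routes already chosen show that $f_n+h_n$ is within $O(1)$ of $I(x_n)$, and
that $f_{n+1}$ is within $O(1)$ of $I(x_{n+1})$. So it suffices to do the following
for each move $x=(j,b)\to x'$ of $P$ between $x_n$ and $x_{n+1}$: join $I(x')$ to
$I(x)$ by a chain of such intervals, each within $O(1)$ of the next.

Suppose this move has $d=d^*$. Consider instead moves from $x$ with $p=q=0$ and
$d^*<d\le(1+5\eps)\ell_n/2$. They have $0\le c\le6\eps a_n$. By
Lemma~\ref{offset}, among any $G$ consecutive such values of $d$ there is one
satisfying \eqref{legal}. We obtain successors
$x'=x^{(0)},x^{(1)},\ldots,x^{(s)}$ of $x$, in which consecutive states differ by
$O(1)$ in both coordinates, and the last has position $j+(1+5\eps)\ell_n+O(1)$.
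The intervals $I(x^{(i)})$ and $I(x^{(i+1)})$ are within $O(1)$ of each other, as
we see by comparing routes with the same number of equal steps. Finally,
$I(x^{(s)})$ meets $I(x)$, since the step from $x$ to $x^{(s)}$ followed by a
straight route is a central route. This proves the first half of the claim.

For the second half, assign to a state $(j',b')$ the interval of numbers $b'-V$,
where $V$ is the value of a central route from $s_n$ to $j'$. Use predecessors of
the states of $Q$ in place of successors. A move into $(j',b')$ with $p=q=0$ has
$c=S(j')-S(j'-d)-b'$. This again lies in $[0,6\eps a_n]$ as $d$ increases from its
value on $Q$ to $(1+5\eps)\ell_n/2$. Lemma~\ref{offset}, applied at $j'-2d_0$,
supplies a legal $d$ in each range $[d_0,d_0+G)$. The rest of the argument is the
same, and the claim follows.

\medskip
Now put $k=2\Gamma+1$ and
$$D_n=b_{n+k}-f_n-(h_n+\cdots+h_{n+k-1}).$$
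By \eqref{approx}, we have $D_n=\beta(s_n)-\alpha(s_n)+o(a_n)$. So by
\eqref{ends}, if $H$ is large, there is an $n$ with $D_n\ge2\Gamma\ge D_{n+1}$.
Let $h=h_{n+1}+\cdots+h_{n+k-1}$. Move a real number $f$ continuously from
$f_n+h_n$ to $f_{n+1}$, and a real number $b$ from $b_{n+k}$ to
$b_{n+k+1}-h_{n+k}$. Then $b-f-h$ moves from $D_n$ to $D_{n+1}$, so at some moment
it equals $2\Gamma$. By the claim, there are integers $f\in F_{n+1}$ and
$b\in B_{n+k}$ with $f=(1+o(1))a_n$ and
$$0\le b-f-h\le4\Gamma=2(k-1).$$
Applying \eqref{leg} $k-1$ times, we see that $F_{n+k}$ contains $f+h+2i$ for all
$0\le i\le k-1$. Since $P$ and $Q$ have the same parity, $b-f-h$ is even. Hence
$b\in F_{n+k}\cap B_{n+k}$, as required.
\end{proof}

The proof of Theorem~\ref{binary} is now complete.

\section{The least number of letters}

In this section we return to avoidance. Here neither uniform recurrence nor the
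gcd condition is needed.

\begin{theorem}\label{least}
Every infinite binary word with uniform frequencies contains arbitrarily long
shuffle squares. Hence a word with uniform frequencies that avoids large shuffle
squares exists over $k$ letters if and only if $k\ge3$.
\end{theorem}

\begin{proof}
Every infinite word contains all the factors of some uniformly recurrent word, so
we may assume our word is uniformly recurrent. We may also assume that both
letters occur and that it begins with $0$.

Let $g$ be the gcd of the lengths of its runs of $1$'s. The word is the image,
under the morphism $0\to0$, $1\to1^g$, of a word $\bf x$ satisfying the hypotheses
of Theorem~\ref{binary}. Morphisms preserve shuffle squares, so it suffices to
consider $\bf x$.

Choose an invariant measure $\nu$ as in Theorem~\ref{binary}; one exists by the
Krylov--Bogolyubov theorem. Among the five prefixes of $w_1w_2\cdots$ of lengths
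$0,n,2n,3n,4n$, two have the same letter counts modulo $2$. Thus for one of the
lengths $n,2n,3n,4n$, a factor of that length is even with probability at least
$1/10$. For large $n$, Theorem~\ref{binary} shows that some such factor is a
shuffle square.

The second statement now follows from Theorem~\ref{ternary}.
\end{proof}

\begin{corollary}
Let $h$ be a morphism prolongable on a letter $a$, with $|h^n(b)|\to\infty$ for
every letter $b$, and let $g$ be a nonerasing morphism into $\{0,1\}^*$. Then
$g(h^\omega(a))$ contains arbitrarily long shuffle squares. In particular, so does
every binary automatic sequence.
\end{corollary}

\begin{proof}
Consider the digraph on the letters of $h^\omega(a)$ with an edge from $b$ to each
letter of $h(b)$. Choose a strongly connected component with no outgoing edge. A
power of $h$ restricts to a primitive morphism on one of its cyclic classes, and a
further power has an infinite fixed point $\bf y$ over that class. Fixed points of
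primitive morphisms have uniform frequencies \cite{Qu}, so $g({\bf y})$ does too.
All factors of $g({\bf y})$ occur in $g(h^\omega(a))$, and Theorem~\ref{least}
applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APP} M. Axenovich, Y. Person, and S. Puzynina.
A regularity lemma and twins in words.
{\it J. Combin. Theory Ser. A} {\bf 120} (2013), 733--743.

\bibitem{BJV} L. Bulteau, V. Jug\'e, and S. Vialette.
On shuffled-square-free words. {\it Theoret. Comput. Sci.} (2023).

\bibitem{DGR} A. Dudek, J. Grytczuk, and A. Ruci\'nski.
Long twins in random words. arXiv:2112.14197.

\bibitem{EJS} R. C. Entringer, D. E. Jackson, and J. A. Schatz.
On nonrepetitive sequences.
{\it J. Combin. Theory Ser. A} {\bf 16} (1974), 159--164.

\bibitem{GPR} J. Grytczuk, B. Pawlik, and A. Ruci\'nski.
Shuffle squares and ordered nest-free graphs. arXiv:2503.22043.

\bibitem{GO} G. Gu\'egan and P. Ochem.
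A short proof that shuffle squares are 7-avoidable.
{\it RAIRO Theor. Inform. Appl.} {\bf 50} (2016), 101--103.

\bibitem{HHNT} X. He, E. Huang, I. Nam, and R. Thaper.
Shuffle squares and reverse shuffle squares.
{\it European J. Combin.} {\bf 116} (2024), 103883.

\bibitem{HP} X. He and L. Post.
Asymptotically half of binary words are shuffle squares. arXiv:2512.12077.

\bibitem{HRS} D. Henshall, N. Rampersad, and J. Shallit.
Shuffling and unshuffling. {\it Bull. EATCS} {\bf 107} (2012), 131--142.

\bibitem{Ki} K. Kilpatrick.
Shuffle squares in smooth binary words and the Kolakoski sequence.
arXiv:2610.02262.

\bibitem{Qu} M. Queff\'elec.
{\it Substitution Dynamical Systems---Spectral Analysis}.
Lecture Notes in Mathematics 1294, Springer, 1987.

\bibitem{RSW} N. Rampersad, J. Shallit, and M.-w. Wang.
Avoiding large squares in infinite binary words.
{\it Theoret. Comput. Sci.} {\bf 339} (2005), 19--34.

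\bibitem{Zw} M. Zwierzy\'nski.
Shuffle squares in differentiable words. arXiv:2610.07828.

\end{thebibliography}

\end{document}
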